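\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Lacunary Polynomials and Subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\'edei's problem, in the form given to it by Blokhuis, concerns the polynomials $x^qG+H$ that split over $\F_q$, where $G,H$ are coprime of small maximal degree $d$. Let $s$ be the largest power of the characteristic such that $G$ and $H$ are polynomials in $x^s$. Blokhuis proved that $d>q/(s+1)$. We show that if $s\ge 13$ and $d\le 2q/(s+6)$, then $\F_s$ is a subfield of $\F_q$ and the polynomial comes from an $\F_s$-valued multiaffine form in $x,x^s,\dots,x^{q/s}$. This can fail for $d=(2q+s)/(s+2)$. We also find a sequence of gaps among the possible values of $d$.
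\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about the way in which subfields of a finite field govern its fully reducible lacunary polynomials. These polynomials are a basic tool in the study of blocking sets and of directions in finite planes.

Let $q$ be a power of a prime $p$. Consider
\[
f=x^qG(x)+H(x),\qquad 1\le d=\max(\deg G,\deg H)<q,
\]
with $G,H\in\F_q[x]$ coprime. One calls $f$ \emph{fully reducible} if all its roots lie in $\F_q$. The \emph{exponent} of $f$ will be the largest power $s$ of $p$ such that $G,H\in\F_q[x^s]$.

R\'edei \cite{R} asked for the fully reducible $f$ with $G=1$ and $d\le (q+1)/2$, and found those with $s=1$. The solutions with $s>1$ are called degenerate. Blokhuis \cite{B1,B2} allowed an arbitrary $G$ and proved that
\begin{equation}\label{blokhuis}
d\ge \frac{q+s}{s+1}\qquad\text{if $f$ is fully reducible and $s>1$;}
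\end{equation}
see also \cite{BSS}. The standard examples near this bound are built from the trace or the norm onto a subfield with $s$ elements. However, nothing in the definition of $s$ says that such a subfield exists. Its existence is known for the exponents of functions determining few directions \cite{BBBSS,Ba,S2} and of small minimal blocking sets \cite{S1}. In both cases one has a whole family of lacunary polynomials, coming from a set of points in the plane.

We consider the question for a single polynomial: must a solution whose degree is near \eqref{blokhuis} come from a subfield, and how near must it be? We answer it for every $s\ge 13$, hence for all degenerate solutions when $p\ge13$. If $d\le 2q/(s+6)$, then $q$ is a power of $s$, and $f$ is obtained by cancelling a common factor from an $\F_s$-valued multiaffine form in the conjugates of $x$ (Theorem \ref{split}). Thus the bound \eqref{blokhuis} essentially doubles when $\F_s\not\subset\F_q$. An example with $d=(2q+s)/(s+2)$ shows that the new bound is nearly optimal. Our main result, Theorem \ref{main}, does not assume full reducibility: it characterizes the polynomials of this shape by their number of roots in $\F_q$. We do not solve R\'edei's problem in its whole range; what remains is listed in Section \ref{final}.

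The proof begins with an auxiliary polynomial, following Stepanov's method \cite{St}. It continues with a descent, in which we alternately differentiate and extract $s$-th roots. Related uses of differentiation occur in \cite{BBBSS,Ba}, and in the classification of minimal value set polynomials by Borges and Reis \cite{BR}. In our descent each step adds a variable, and two degree estimates combine so that the constants do not deteriorate with the number of steps.

\medskip
\noindent{\bf Notation.} $K$ is an algebraic closure of $\F_q$, and a prime denotes $\partial/\partial x$. A polynomial in $z_1,\dots,z_k$ is \emph{multiaffine} if it has degree at most one in each $z_i$. An element of $K[x][z_1,\dots,z_k]$ is \emph{primitive} if its coefficients have no common factor in $K[x]$. For $T\in K(x)[z_1,\dots,z_k]$, we write $T^{[s]}$ for the polynomial obtained by raising every coefficient, an element of $K(x)$, to the power $s$.

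\medskip
Section \ref{prelim} contains the auxiliary polynomial and two elementary lemmas. The main theorem is proved in Section \ref{mainsec} and applied to fully reducible polynomials in Section \ref{splitsec}. Section \ref{bounds} treats larger degrees, and Section \ref{final} collects some open questions.

\section{Definitions and preliminary results}\label{prelim}

\noindent{\bf A. Lacunary polynomials}

\medskip
From now on $f$ is as in the Introduction and has exponent $s>1$. Write $G=g^s$ and $H=h^s$ with $g,h\in\F_q[x]$, and put
\[
D=q/s,\qquad \delta=d/s,\qquad F=x^Dg+h,\qquad F^*=xg^s+h^s .
\]
Then $f=F^s$ and $1\le\delta<D$. In particular $p\mid D$ and $\deg F=D+\deg g$. The polynomials $g,h$ are nonzero and coprime, and $h/g\notin K(x^p)$ by the choice of $s$. We denote by $N$ the number of distinct roots of $f$ in $\F_q$.

The next lemma is the classical argument of R\'edei and Blokhuis.

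\begin{lem}\label{basic}
\begin{itemize}
\item[(a)] $F^*$ is squarefree, and the common roots of $F$ and $F^*$ are the roots of $F$ in $\F_q$.
\item[(b)] $\deg\gcd(F,F')<\deg g+\deg h$.
\item[(c)] If $f$ is fully reducible, then $N>D-\delta$.
\end{itemize}
\end{lem}

\begin{proof}
The polynomial $g$ is coprime to $F$ and to $F^*$. So (a) follows from $(F^*)'=g^s$ and $F^s-F^*=(x^q-x)g^s$. For (b), observe that $\gcd(F,F')$ divides $gF'-g'F=gh'-g'h\ne0$. Finally, $F$ has at least $\deg F-\deg\gcd(F,F')>D-\deg h$ distinct roots in $K$, which gives (c).
\end{proof}

\begin{prop}\label{aux}
Let $k\ge1$ and $A=k(2k+1)\delta$. Assume that $2k+1\le s$, that $A<D$, and that
\[
(2k+1)N>kD+s\delta+A .
\]
Then there are $a,b\in K[x,y]$, of degree at most $A$ in $x$ and at most $k$ in $y$, and a nonzero $w\in K[x]$, such that
\begin{gather}
b(x,x^D)=wg^s,\qquad a(x,x^D)=-wh^s,\label{aux1}\\
a(x,-h/g)=x\,b(x,-h/g).\label{aux2}
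\end{gather}
In particular, $s\delta\le kD+A$.
\end{prop}

\begin{proof}
Put $\varphi=-h/g$, and let $\partial^{(j)}$ be the $j$-th Hasse derivative in the first variable. On a pair $(a,b)$ with the stated degrees we impose the identities
\begin{equation}\label{cond}
(\partial^{(j)}a)(t,\varphi(t))-t\,(\partial^{(j)}b)(t,\varphi(t))=0,\qquad 0\le j\le 2k,
\end{equation}
in $K(t)$. After multiplication by $g(t)^k$, the left side is a polynomial of degree at most $A-j+k\delta+1$. So the number of linear conditions is at most
\[
(2k+1)(A+k\delta+2-k)\le(2k+1)(A+1)+A .
\]
There are $(2k+2)(A+1)$ unknown coefficients, so there is a solution $(a,b)\neq(0,0)$. The case $j=0$ of \eqref{cond} is \eqref{aux2}.

Consider $\Psi=a(x,x^D)g^s+b(x,x^D)h^s$, and let $\alpha\in\F_q$ be a root of $F$. Then $g(\alpha)\ne0$ and $\alpha^D=\varphi(\alpha)$. Hence
\[
x^D-\varphi(\alpha)=(x-\alpha)^D,\qquad (x-\alpha)^s\ \big|\ (h+\alpha^Dg)^s=h^s+\alpha g^s .
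\]
Since $2k+1\le s$ and $2k+1\le A<D$, we obtain
\[
\Psi\equiv g^s\big(a(x,\varphi(\alpha))-\alpha\,b(x,\varphi(\alpha))\big)\equiv0\pmod{(x-\alpha)^{2k+1}} .
\]
The second congruence is \eqref{cond} at $t=\alpha$. As $\deg\Psi\le kD+s\delta+A$, our hypothesis forces $\Psi=0$.

Because $A<D$, the polynomials $a(x,x^D)$ and $b(x,x^D)$ are not both zero. Since $g$ and $h$ are coprime, \eqref{aux1} holds with $w\ne0$. Comparing degrees in \eqref{aux1} gives the last assertion.
\end{proof}

\noindent{\bf B. Cyclic polynomials and $s$-th powers}

\begin{defn}
Suppose that $q=s^m$, and identify $\{0,\dots,m-1\}$ with $\Z/m$. We call a polynomial \emph{cyclic} if it has the form
\[
\Phi=\sum_{I\subset\{0,\dots,m-1\}}c_I\prod_{i\in I}x^{s^i},\qquad\text{with } c_{I+1}=c_I^{\,s}\text{ for all }I .
\]
\end{defn}

The coefficients of a cyclic polynomial lie in $\F_q$, and its values on $\F_q$ lie in $\F_s$. These polynomials appear in the description by Borges and Concei\c c\~ao \cite{BC} of the minimal value set polynomials with values in a subfield.

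Separating the subsets that contain $m-1$, we write $\Phi=x^Du+v$, where $u$ and $v$ have degree at most $1+s+\dots+s^{m-2}$. We call $u,v$ the \emph{parts} of $\Phi$. The relation $c_{I+1}=c_I^s$ gives
\begin{equation}\label{two}
\Phi=x^Du+v=xu^s+v^s .
\end{equation}

The following lemma will allow us to extract $s$-th roots.

\begin{lem}\label{sep}
Let $r$ be a power of $p$ and $E$ a positive multiple of $r$. Let $u_0,u_1,w\in K[x]$, with $w\neq0$ and $\deg u_0+\deg w\le E$. If $(u_0+x^Eu_1)/w\in K(x^r)$, then $u_0/w$ and $u_1/w$ lie in $K(x^r)$.
\end{lem}

\begin{proof}
We argue by induction on $r$, the case $r=1$ being trivial. We may assume $\gcd(u_0,u_1,w)=1$. For $r>1$, differentiation gives
\[
u_0'w-u_0w'=-x^E(u_1'w-u_1w').
\]
The left side has degree less than $E$, so both sides vanish. Thus $u_0/w$ and $u_1/w$ lie in $K(x^p)$. Since $w$ is their least common denominator, $w,u_0,u_1\in K[x^p]$. Now replace $x^p$ by $x$, and $(r,E)$ by $(r/p,E/p)$.
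\end{proof}

\section{The Main Theorem}\label{mainsec}

In this section we show that a lacunary polynomial has many roots in $\F_q$ exactly when it comes from a cyclic polynomial. We first set up the descent. We assume $s\ge13$ throughout, and we put $D_k=q/s^k$.

\begin{defn}
Let $s^k\le q$. A \emph{chain} of length $k$ is a sequence of primitive multiaffine polynomials $T_j\in K[x][z_1,\dots,z_j]$, $1\le j\le k$, such that $T_1=gz_1+h$ and, for $2\le j\le k$,
\begin{align}
T_j(z_1,\dots,z_{j-1},x^{D_j})&=\beta_j\,T_{j-1}(z_1,\dots,z_{j-1}),\label{last}\\
T_j^{[s]}(x,z_1,\dots,z_{j-1})&=\gamma_j\,T_{j-1}(z_1,\dots,z_{j-1}),\label{first}
\end{align}
with $\beta_j,\gamma_j\in K[x]\setminus\{0\}$. We write $\delta_j=\deg_xT_j$.
\end{defn}

\begin{lem}\label{degrees}
In a chain of length $k\ge2$ we have
\[
\deg\beta_k\le2\delta_k,\qquad \deg\gamma_k\le2\delta_k,\qquad (s-3)\delta_k\le D_k .
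\]
Moreover, $T_k$ involves both $z_1$ and $z_k$.
\end{lem}

\begin{proof}
Say that $T_j$ \emph{splits at $z_i$} if $T_j=(\lambda+\mu z_i)S$, where $\lambda,\mu\in K(x)$ and $S$ does not involve $z_i$. We claim that, for $j\ge2$, $T_j$ splits neither at $z_1$ nor at $z_j$. This implies the last assertion.

If $T_j=(\lambda+\mu z_j)S$, then \eqref{first} gives $T_{j-1}=(\lambda^s+\mu^sz_{j-1})\tilde S$, with $\tilde S$ free of $z_{j-1}$. For $j=2$ this contradicts $h/g\notin K(x^p)$. So, by induction, $T_j$ does not split at $z_j$. A multiaffine polynomial in two variables splits at one of them if and only if it splits at the other. Hence $T_2$ does not split at $z_1$. For $j>2$, a splitting of $T_j$ at $z_1$ gives one of $T_{j-1}$ by \eqref{last}. The claim follows.

Write $T_k=P+z_kQ$. By the claim, the coefficient vectors of $P$ and $Q$ have a nonzero $2\times2$ minor, of degree at most $2\delta_k$. Since $\beta_k$ divides $P+x^{D_k}Q$, it divides this minor. So $\deg\beta_k\le2\delta_k$.

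Next write $T_k=P+z_1Q$, with new $P$ and $Q$. Then $\gamma_k$ divides $P^{[s]}+xQ^{[s]}$, whose derivative is $Q^{[s]}$. A double root of $\gamma_k$ would therefore be a root of all the coefficients of $T_k$. So $\gamma_k$ is squarefree. All the $2\times2$ minors of $P,Q$ vanish at each root of $\gamma_k$, and one of them is a nonzero polynomial. So $\deg\gamma_k\le2\delta_k$.

There is no cancellation between $P^{[s]}$ and $xQ^{[s]}$, because the exponents of $x$ differ modulo $s$. Hence \eqref{first} gives $\delta_{k-1}\ge s\delta_k-\deg\gamma_k\ge(s-2)\delta_k$. On the other hand, \eqref{last} gives $\delta_{k-1}\le\delta_k+D_k$. Together these yield $(s-3)\delta_k\le D_k$.
\end{proof}

\begin{lem}\label{criterion}
Let $T_1,\dots,T_k$ be a chain, with $k\ge1$ and $D_k\ge s$. Suppose that there are a multiaffine $U\in K(x)[z_0,\dots,z_k]$, a nonzero $\rho\in K(x)$ and a nonzero $w\in K[x]$ such that
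\begin{itemize}
\item[(i)] $U(z_0,\dots,z_{k-1},x^{D_k})=T_k^{[s]}(z_0,\dots,z_{k-1})$;
\item[(ii)] $U(x,z_1,\dots,z_k)=\rho\,T_k(z_1,\dots,z_k)$;
\item[(iii)] $wU$ has coefficients in $K[x]$, and $\deg_x(wU)+\deg w\le D_k$.
\end{itemize}
Then the chain extends to one of length $k+1$.
\end{lem}

\begin{proof}
The coefficient in $U$ of a monomial in $z_0,\dots,z_{k-1}$ has the form $(u_0+z_ku_1)/w$. By (i), $(u_0+x^{D_k}u_1)/w\in K(x^s)$. By (iii) and Lemma \ref{sep}, all the coefficients of $U$ lie in $K(x^s)=K(x)^s$. So we can write
\[
U=\lambda^s\,T_{k+1}^{[s]}(z_0,\dots,z_k),
\]
with $T_{k+1}$ primitive and multiaffine and $\lambda\in K(x)\setminus\{0\}$. Taking $s$-th roots of the coefficients in (i) gives \eqref{last} with $\beta_{k+1}=1/\lambda$. Condition (ii) gives \eqref{first} with $\gamma_{k+1}=\rho/\lambda^s$. Both factors are polynomials, because $T_k$ is primitive.
\end{proof}

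\begin{prop}\label{extend}
A chain of length $k\ge2$ with $D_k\ge s$ extends to a chain of length $k+1$.
\end{prop}

\begin{proof}
Put $\rho=\gamma_k/\beta_k$, $V=\rho T_k$ and
\[
U=V(z_1,\dots,z_k)+(z_0-x)\,V'(z_1,\dots,z_k).
\]
We check the conditions of Lemma \ref{criterion}. Condition (ii) is clear. By \eqref{last} and \eqref{first},
\[
V(z_1,\dots,z_{k-1},x^{D_k})=T_k^{[s]}(x,z_1,\dots,z_{k-1}).
\]
Differentiate this identity. Since $x^{D_k}$ and the coefficients of $T_k^{[s]}$ have derivative zero, $V'(z_1,\dots,z_{k-1},x^{D_k})$ is the coefficient of $z_0$ in $T_k^{[s]}(z_0,\dots,z_{k-1})$. The two sides of (i) are thus affine in $z_0$, with the same slope and the same value at $z_0=x$. So (i) holds.

Finally, take $w=\beta_k^2$. Then
\[
wU=\beta_k\gamma_kT_k+(z_0-x)\big(\beta_k(\gamma_kT_k)'-\beta_k'\gamma_kT_k\big).
\]
By Lemma \ref{degrees}, $\deg_x(wU)+\deg w\le5\delta_k+4\delta_k\le(s-3)\delta_k\le D_k$.
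\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $f=(x^Dg+h)^s$ have exponent $s\ge13$. The following conditions are equivalent:
\begin{itemize}
\item[(1)] the number $N$ of distinct roots of $f$ in $\F_q$ satisfies $3N>D+(s+3)\delta$;
\item[(2)] $q$ is a power of $s$, and there is a nonzero $\beta\in\F_q[x]$ such that $\beta g$ and $\beta h$ are the parts of a cyclic polynomial;
\item[(3)] $x^Dg+h=\beta^{s-1}(xg^s+h^s)$ for some $\beta\in\F_q[x]$.
\end{itemize}
When they hold, the polynomial $\beta$ of \textup{(2)} satisfies \textup{(3)}, the roots of $f$ in $\F_q$ are the roots of $xg^s+h^s$ in $K$, and $d\le (q-s)/(s-1)$.
\end{thm}

\begin{rem}
In particular, if $s\ge 13$ and $\F_s\not\subset\F_q$, then $f$ has at most $\frac13\big(q/s+d+3d/s\big)$ distinct roots in $\F_q$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. We first construct a chain of length two. Since $N\le\deg F\le D+\delta$, condition (1) gives $s\delta<2D$, and so $3\delta<D$. Therefore Proposition \ref{aux} applies with $k=1$. It gives $w$, $a=a_0+ya_1$ and $b=b_0+yb_1$, where $a_i,b_i\in K[x]$ have degree at most $3\delta$. It also gives $(s-3)\delta\le D$. Thus $D>s/2$, and $D\ge s$ because $D$ is a power of $p$.

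The determinant $\Delta=a_0b_1-a_1b_0$ is not zero. Otherwise, by \eqref{aux1}, one of the pairs $(a_i,b_i)$ would be a nonzero polynomial multiple of $(-h^s,g^s)$, which is impossible as $3\delta<s\delta$. Since $\Delta=a(x,x^D)b_1-b(x,x^D)a_1$, the polynomial $w$ divides $\Delta$. So $\deg w\le6\delta$. Put
\[
U(z_0,z_1)=\frac{z_0\,b(x,z_1)-a(x,z_1)}{w}.
\]
Then \eqref{aux1} is condition (i) of Lemma \ref{criterion} for $k=1$. By \eqref{aux2}, $U(x,z_1)$ vanishes at $z_1=-h/g$, so it equals $\rho T_1$ for some $\rho\in K(x)$. We have $\rho\neq0$, because $U(x,x^D)=F^*\ne0$. Condition (iii) holds since $3\delta+6\delta\le D$. Hence there is a chain of length two.

By Proposition \ref{extend}, it extends to a chain of some length $m\ge2$ with $D_m<s$. Lemma \ref{degrees} gives $(s-3)\delta_m\le D_m\le s/2$, so $\delta_m=0$. Hence $T_m$ has constant coefficients, and $\beta_m,\gamma_m$ are constants. By \eqref{last} and \eqref{first},
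\[
T_m^{[s]}(x,z_1,\dots,z_{m-1})=c\,T_m(z_1,\dots,z_{m-1},x^{D_m}),\qquad c\in K\setminus\{0\}.
\]
Since $T_m$ involves its first and its last variable, the two sides have degrees $1$ and $D_m$ in $x$. Therefore $D_m=1$, that is, $q=s^m$.

After multiplying $T_m$ by a constant, we may assume $c=1$. Write $T_m=\sum_Ic_I\prod_{i\in I}z_{m-i}$. The last identity says that $c_{I+1}=c_I^s$. So $\Phi=T_m(x^{D_1},\dots,x^{D_m})$ is cyclic. Repeated use of \eqref{last} gives
\[
T_m(z_1,x^{D_2},\dots,x^{D_m})=\beta\,(gz_1+h),\qquad \beta=\beta_2\cdots\beta_m .
\]
Thus the parts of $\Phi$ are $\beta g$ and $\beta h$. They lie in $\F_q[x]$, and hence so does $\beta$.

$(2)\Rightarrow(3)$. Identity \eqref{two} reads $\beta F=\beta^sF^*$. Moreover, the bound on the degrees of the parts gives $d=s\delta\le (q-s)/(s-1)$.

$(3)\Rightarrow(1)$. As $F^*$ divides $F$, Lemma \ref{basic}(a) shows that the roots of $F^*$ are exactly the roots of $f$ in $\F_q$. So $N=\deg F^*\ge s\delta$. Also $\beta^{s-2}$ divides $\gcd(F,F')$, so $(s-2)\deg\beta<2\delta$ by Lemma \ref{basic}(b). Hence
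\[
D\le\deg F=(s-1)\deg\beta+N\le3\delta+N,
\]
and $D+(s+3)\delta\le N+(s+6)\delta<3N$.
\end{proof}

\begin{ex}\label{sharp}
In condition (1), $s+3$ cannot be replaced by $s-1$. Take $s=27$ and $F=x^D-x^\delta$, with $3\nmid\delta$.

(a) Let $q=3^{28}$, so that $s+2=29$ divides $q-1$, and let $\delta=(2D+1)/(s+2)$. Then $D-\delta=(q-1)/(s+2)$. So $f$ is fully reducible, $N=D-\delta+1$ and $d=(2q+s)/(s+2)$.

(b) Let $q=3^{20}$, so that $2s+1=55$ divides $q-1$, and let $\delta=(D+2)/(2s+1)$. Then $s\delta-1=(q-1)/(2s+1)$. So all roots of $F^*=x-x^{s\delta}$ lie in $\F_q$, and $N=s\delta$.

In both cases $3N=D+(s-1)\delta+2$, but $\F_{27}$ is not a subfield of $\F_q$.
\end{ex}

\section{The Fully Reducible Case}\label{splitsec}

We now return to the problem of R\'edei and Blokhuis.

\begin{thm}\label{split}
Let $f=x^qG+H$ have exponent $s\ge13$, and assume $d\le 2q/(s+6)$. Then $f$ is fully reducible if and only if $\F_s\subset\F_q$ and
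\[
G=(u/\beta)^s,\qquad H=(v/\beta)^s,
\]
where $u,v$ are the parts of a nonzero cyclic polynomial with all its roots in $\F_q$, and $\beta$ is a greatest common divisor of $u$ and $v$. In this case $d\le (q-s)/(s-1)$.
\end{thm}

\begin{proof}
The hypothesis says that $(s+6)\delta\le2D$. If $f$ is fully reducible, Lemma \ref{basic}(c) gives $3N>3D-3\delta\ge D+(s+3)\delta$. So Theorem \ref{main} applies, and provides a cyclic polynomial $\Phi=\beta F$ with parts $\beta g,\beta h$. By (3), $\beta$ divides $F$. Hence all the roots of $\Phi$ lie in $\F_q$. Conversely, if $G$ and $H$ have the stated form, then $f=(\Phi/\beta)^s$ is fully reducible.
\end{proof}

\begin{cor}
If $f$ is fully reducible of exponent $s\ge13$ and $\F_s\not\subset\F_q$, then $d>2q/(s+6)$. \qed
\end{cor}

For the polynomials originally considered by R\'edei we can say more.

\begin{cor}
Let $f=x^q+H$ be fully reducible of exponent $s\ge13$, with $d=\deg H\le2q/(s+6)$. Then $\F_s\subset\F_q$, $d\le q/s$ and $d\equiv1\pmod{s-1}$. If $d=q/s$, the roots of $f$ form a coset of an $\F_s$-hyperplane of $\F_q$.
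\end{cor}

\begin{proof}
Here $g=1$. Taking degrees in Theorem \ref{main}(3), we get $q/s=(s-1)\deg\beta+d$. Since $q$ is a power of $s$, this proves the inequality and the congruence.

If $d=q/s$, the part $u=\beta$ of $\Phi$ is constant. So $c_I=0$ whenever $m-1\in I$ and $|I|\ge2$. By cyclicity, $c_I=0$ whenever $|I|\geq2$. Thus $\Phi=\Tr_{\F_q/\F_s}(\lambda x)+\mu$, with $\lambda\ne0$ and $\mu\in\F_s$.
\end{proof}

\begin{ex}
(a) For $q=s^m$ with $m\ge2$, the cyclic polynomial $x^{(q-1)/(s-1)}-1$ splits over $\F_q$ and has coprime parts. It gives $d=(q-s)/(s-1)$, so the upper bound in Theorem \ref{split} is attained.

(b) Let $q=t^2$, where $t=s^j$ and $j\ge2$. Consider the cyclic polynomial
\[
\Phi=\sum_{i=0}^{j-1}x^{(t+1)s^i}=\prod_{c}\,(x^{t+1}-c),
\]
where $c$ runs over the kernel of $\Tr_{\F_t/\F_s}$. It splits over $\F_q$, and its part $u=x^{s^{j-1}}$ divides $v$. So it gives a solution with $G=1$ and $d=q/s-(s-1)s^{j-1}$. For $j=2$, equality holds in \eqref{blokhuis}.
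\end{ex}

\section{Bounds on the degree}\label{bounds}

Theorem \ref{split} leaves a gap between $d\approx q/s$ and $d\approx2q/s$. It is the first of a sequence of gaps, whose number grows like $s^{1/3}$.

\begin{thm}\label{gaps}
Let $k\ge1$ and $s>2k(k+1)(2k+1)$. There is no fully reducible $f$ of exponent $s$ with
\[
\frac{kq}{s-k(2k+1)}<d\le\frac{(k+1)q}{s+(k+1)(2k+1)} .
\]
\end{thm}

The assumption on $s$ ensures that this interval is not empty.

\begin{proof}
Put $M=2k+1$ and $A=kM\delta$, and assume the upper inequality. It says that
\[
\big(s+(k+1)M\big)\delta\le(k+1)D .
\]
Since $s>k(k+1)M$, we get $A<D$, and clearly $M\le s$. By Lemma \ref{basic}(c),
\[
MN>M(D-\delta)=kD+(k+1)D-M\delta\ge kD+s\delta+A .
\]
Proposition \ref{aux} now gives $(s-kM)\delta\le kD$, which contradicts the lower inequality.
\end{proof}

\begin{rem}
The ranges between consecutive gaps do contain solutions. Let $k\geq1$ be prime to $p$, and choose $q>s$ with $q\equiv1\pmod{s+k}$. Then $\delta=(kD+1)/(s+k)$ is an integer prime to $p$, and $D-\delta=(q-1)/(s+k)$. So $f=(x^D-x^\delta)^s$ is fully reducible of exponent $s$, with $d=(kq+s)/(s+k)$.
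\end{rem}

\section{Final Comments}\label{final}

Three questions are left open. First, Theorem \ref{split} reduces the solutions of small degree to the cyclic polynomials that split over $\F_q$, but we have no explicit list of these. Besides the examples above, they include suitable scalar multiples of the Moore determinants $\det\big((a_jx+b_j)^{s^i}\big)_{0\le i,j<m}$, where the pairs $(a_j,b_j)\in\F_q^2$ are independent over $\F_s$.

Secondly, our estimates do not cover the exponents $s\le11$. The restriction comes from the constant $9$ in the degree bounds used to verify Lemma \ref{criterion}(iii).

Finally, for $d$ near $kq/s$ with $k\ge2$, Theorem \ref{gaps} locates the possible degrees but does not describe the polynomials. Example \ref{sharp}(a) shows that such a description cannot rest on the subfield $\F_s$.

\end{document}
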